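\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ip}{\mathrm{I}}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{REM}[THM]{Remark}

\title{Ratio-dominance and the independence sequences of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bendjeddou and Hardiman used Lorentzian polynomials to show that replacing
  every edge of a graph by a caterpillar of size $4$ produces a graph with a
  log-concave independence sequence. We give a short, elementary and
  self-contained proof. It is an induction by vertex deletion which compares
  ratios of consecutive coefficients, and it rests on a single inequality for
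  sequences of positive numbers.
\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$, let $i_k$ count the \emph{independent} sets of size $k$, that
is, the sets of $k$ pairwise non-adjacent vertices. These numbers form the
\emph{independence sequence} of $G$, and
\[
  \ip(G\,;x)=\sum_k i_kx^k
\]
is its \emph{independence polynomial}. We are concerned with the following
property.

\begin{DEF}
  A non-negative sequence $(f_k)$ is \emph{log-concave} if
  $f_k^2\geq f_{k-1}f_{k+1}$ for every $k$.
\end{DEF}

The classical results concern graphs without an induced claw $K_{1,3}$. Heilmann
and Lieb~\cite{HL} proved that $\ip(G\,;x)$ is real rooted, and hence has
log-concave coefficients, when $G$ is a line graph. Hamidoune~\cite{Ham} obtained
log-concavity for all claw-free graphs, and Chudnovsky and Seymour~\cite{CS}
strengthened this to real rootedness. A large family of graphs with many claws
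arises from the next construction.

\begin{DEF}
  The caterpillar $W_4$ is a path on four vertices with one new leaf attached to
  each of them. The graph $R_{W_4}(G)$ is obtained by substituting a copy of
  $W_4$ for every edge $vw$ of $G$, with $v$ and $w$ as the two ends of the path
  (see Figure~\ref{fig:edge}).
\end{DEF}

\begin{THM}[Bendjeddou and Hardiman~\cite{BeHa}]\label{thm:main}
  For every finite simple graph $G$, connected or not, the independence sequence
  of $R_{W_4}(G)$ is log-concave.
\end{THM}

The proof in~\cite{BeHa} relies on Br\"and\'en and Huh's theory of Lorentzian
polynomials~\cite{BrHu}. It glues together star-like graphs whose multivariate
polynomials become Lorentzian after multiplication by a large monomial, a fact
established by an asymptotic analysis of several families of Hessians. Liu and
Tang~\cite{LT} have since extended that method to other edge replacements.

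The proof given here is univariate and uses no outside results. Its pattern is
borrowed from~\cite{HL,CS}: we delete vertices and carry along a relation between
the polynomial of a graph and that of a slightly smaller one. As our polynomials
need not be real rooted, the role of interlacing is played by the
\emph{ratio-dominance} relation of Gross, Mansour, Tucker and Wang~\cite{GMTW}.
The obstacle is a vertex of large degree. Deleting its whole neighbourhood
changes the polynomial too much for the relation to survive.
Proposition~\ref{prop:key} shows that the resulting term can be absorbed into
another term of the recurrence. To our knowledge, this proposition and its use
here are new.

When $G$ is a forest, Theorem~\ref{thm:main} settles a case of the question of
Alavi, Malde, Schwenk and Erd\H{o}s~\cite{AMSE} on the unimodality of
independence sequences of forests. Recent preprints announce a positive answer
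for large forests~\cite{FLNYZ} and for all forests~\cite{LVZ}. These statements
do not imply Theorem~\ref{thm:main}, which allows cycles and asserts
log-concavity, a property that some trees lack~\cite{KL}.

\subsection{Structure of this paper}
Section~\ref{sec:prelim} recalls ratio-dominance. Section~\ref{sec:key} proves
the inequality for sequences, and Section~\ref{sec:application} deduces
Theorem~\ref{thm:main} from it.

\subsection{Conventions}
A \emph{positive sequence} is a map $f\colon\bZ\to(0,\infty)$, written
$k\mapsto f_k$. Polynomials in $x$ act on sequences through the shift
$(xf)_k=f_{k-1}$. Sums, quotients and the inequality $f\leq g$ are understood
termwise.

\section{Preliminaries}\label{sec:prelim}

\begin{DEF}
  For positive sequences $f$ and $g$, we write $f\preceq g$ if $f/g$ is
  non-increasing (the likelihood ratio order). We write $f\lesssim g$, and
  following~\cite{GMTW} call $g$ \emph{ratio-dominant} over $f$, if
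  \[
    f\preceq g\preceq xf.
  \]
\end{DEF}

The relation $\preceq$ is transitive, and it is unaffected by applying $x$ to
both sides. If $f\preceq g$ and $f\preceq g'$, then $f\preceq g+g'$, because a
sum of non-decreasing sequences is non-decreasing. The same holds with all three
relations reversed. Finally, $f$ is log-concave exactly when $f\preceq xf$. The
following standard rules (compare~\cite[Section~2]{GMTW}) are consequences.

\begin{LEMMA}\label{lem:rules}
  Let $f,g,g'$ be positive sequences.
  \begin{enumerate}[(i)]
  \item If $f\lesssim g$, then $g\lesssim xf$, and both $f$ and $g$ are
    log-concave.
  \item If $f\lesssim g$ and $f\lesssim g'$, then $f\lesssim g+g'$.
  \item If $f$ is log-concave, then $f\lesssim f$ and $f\lesssim xf$. In
    particular, $(1+x)f$ is log-concave.
  \end{enumerate}
\end{LEMMA}

\begin{proof}
  Part (i) can be read off from the chain $f\preceq g\preceq xf\preceq xg$.
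  Part (ii) is the rule for sums, applied on each side. In (iii), both relations
  say that $f\preceq xf$, and the last statement follows from (ii) and (i).
\end{proof}

\section{Absorbing a distant term}\label{sec:key}

In our application, the sequences $g^{(t)}$ below arise as the neighbours of a
vertex are restored, two at a time. The relation $\lesssim$ is not transitive,
and in general $g^{(n)}\lesssim xg^{(0)}$ is false. It becomes true once
$xg^{(n)}$ is added to the right-hand side.

\begin{PROP}\label{prop:key}
  Let $h=g^{(0)}$ be a positive log-concave sequence, and let
  \[
    g^{(t+1)}=(1+x)g^{(t)}+xq^{(t)}\qquad(0\leq t<n),
  \]
  where each $q^{(t)}$ is either zero, or is a positive sequence with
  $q^{(t)}\leq g^{(t)}$ and $q^{(t)}\lesssim g^{(t)}$. Then
  $g^{(n)}\lesssim x(g^{(n)}+h)$.
\end{PROP}

\begin{proof}
  Put $s^{(t)}=g^{(t+1)}-g^{(t)}=x(g^{(t)}+q^{(t)})$. By Lemma~\ref{lem:rules}
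  and induction on $t$, we have $g^{(t)}\lesssim s^{(t)}$ and
  $g^{(t)}\lesssim g^{(t+1)}$, and all these sequences are log-concave. In
  particular,
  \[
    h=g^{(0)}\preceq g^{(1)}\preceq\dots\preceq g^{(n)},
  \]
  which gives $x(g^{(n)}+h)\preceq xg^{(n)}$. The other half of the conclusion
  says that
  \[
    \Delta_k(g):=g_k(g_k+h_k)-g_{k+1}(g_{k-1}+h_{k-1})
  \]
  is non-negative for $g=g^{(n)}$ and every $k$. We fix $k$ and prove
  $\Delta_k(g^{(t)})\geq0$ by induction on $t$. For $t=0$, this is the
  log-concavity of $h$.

  Suppose that it holds for some $t<n$. Write $g,q,s$ for
  $g^{(t)},q^{(t)},s^{(t)}$, and set
  \[
    \rho_j=\frac{g_j}{g_{j-1}},\qquad u_j=\frac{h_j}{g_j},\qquad d=u_{k-1}-u_k.
  \]
  Since $h\preceq g$ and $h\leq g$, we have $0\leq d\leq u_{k-1}\leq1$.

  For $j<t$ we have $s^{(j)}\preceq xg^{(j)}\preceq xg$. As $g-h$ is the sum of
  these $s^{(j)}$, the quotient $(g-h)/(xg)$ is non-increasing, so
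  $(1-u_k)\rho_k\leq(1-u_{k-1})\rho_{k-1}$. Adding
  $u_k\rho_k\leq u_k\rho_{k-1}$, which holds as $g$ is log-concave, we obtain
  \begin{equation}\label{eq:first}
    \rho_k\leq(1-d)\rho_{k-1}.
  \end{equation}
  The induction hypothesis $\Delta_k(g)\geq0$ gives
  \begin{equation}\label{eq:second}
    \rho_{k+1}\leq\frac{1+u_k}{1+u_{k-1}}\,\rho_k
    \leq\Big(1-\frac d2\Big)\rho_k.
  \end{equation}
  We also have $\rho_kq_{k-2}\leq q_{k-1}$, because $q=0$ or $g\preceq xq$.
  Therefore
  \begin{equation}\label{eq:third}
    \begin{aligned}
      \rho_{k+1}s_{k-1}
      &\leq\Big(1-\frac d2\Big)\rho_k(g_{k-2}+q_{k-2})
      &&\text{by \eqref{eq:second}}\\
      &\leq\rho_kg_{k-2}+(1-d)\rho_kq_{k-2}
      &&\text{as $q\leq g$}\\
      &\leq(1-d)(g_{k-1}+q_{k-1})=(1-d)s_k
      &&\text{by \eqref{eq:first}}.
    \end{aligned}
  \end{equation}

  Now expand:
  \begin{align*}
    \Delta_k(g+s)={}&\Delta_k(g)+(s_k^2-s_{k-1}s_{k+1})\\
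    &+s_k(2g_k+h_k)-s_{k+1}(g_{k-1}+h_{k-1})-g_{k+1}s_{k-1}.
  \end{align*}
  The first line is non-negative, by the induction hypothesis and the
  log-concavity of $s$. The relation $s\preceq xg$ gives
  $s_{k+1}\leq\rho_ks_k$, so the second line is at least
  \[
    g_k\big((2+u_k)s_k-(1+u_{k-1})s_k-\rho_{k+1}s_{k-1}\big)
    =g_k\big((1-d)s_k-\rho_{k+1}s_{k-1}\big).
  \]
  This is non-negative by~\eqref{eq:third}, so $\Delta_k(g^{(t+1)})\geq0$.
\end{proof}

\section{Application}\label{sec:application}

\subsection{Describing $R_{W_4}$ in terms of triangles}
Fix a graph $G$ with $m$ edges. A \emph{half-edge at $v$} is a pair $p=(v,e)$,
where $e$ is an edge containing $v$. We write $p^*$ for the other half-edge of
$e$. Besides the vertices of $G$, the graph $R_{W_4}(G)$ has three vertices
$a_p,b_p,c_p$ for each half-edge $p=(v,e)$, and its edges are $va_p$,
$a_pa_{p^*}$, $a_pb_p$ and $vc_p$.

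\begin{DEF}
  The graph $T(G)$ is obtained from $R_{W_4}(G)$ by deleting $c_p$ and adding the
  edge $vb_p$, for every half-edge $p=(v,e)$.
\end{DEF}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.6pt},scale=1.1]
    \node[dot,label=below:{$v$}] (v) at (0,0) {};
    \node[dot,label=below:{$a_p$}] (a) at (1,0) {};
    \node[dot,label=below:{$a_{p^*}$}] (A) at (2,0) {};
    \node[dot,label=below:{$w$}] (w) at (3,0) {};
    \node[dot,label=above:{$c_p$}] (c) at (0,1) {};
    \node[dot,label=above:{$b_p$}] (b) at (1,1) {};
    \node[dot,label=above:{$b_{p^*}$}] (B) at (2,1) {};
    \node[dot,label=above:{$c_{p^*}$}] (C) at (3,1) {};
    \draw (c)--(v)--(a)--(A)--(w)--(C) (a)--(b) (A)--(B);
    \node[dot,label=below:{$v$}] (v2) at (5,0) {};
    \node[dot,label=below:{$a_p$}] (a2) at (6,0) {};
    \node[dot,label=below:{$a_{p^*}$}] (A2) at (7,0) {};
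    \node[dot,label=below:{$w$}] (w2) at (8,0) {};
    \node[dot,label=above:{$b_p$}] (b2) at (6,1) {};
    \node[dot,label=above:{$b_{p^*}$}] (B2) at (7,1) {};
    \draw (a2)--(b2)--(v2)--(a2)--(A2)--(w2)--(B2)--(A2);
  \end{tikzpicture}
  \caption{An edge $vw$ of $G$, as it appears in $R_{W_4}(G)$ (left) and in
    $T(G)$ (right).}
  \label{fig:edge}
\end{figure}

The next lemma is a graphical form of the factorisation that Bendjeddou and
Hardiman found for their stars~\cite[Section~4]{BeHa}.

\begin{LEMMA}\label{lem:factor}
  We have $\ip(R_{W_4}(G)\,;x)=(1+x)^{2m}\,\ip(T(G)\,;x)$.
\end{LEMMA}

\begin{proof}
  The vertices of $G$ and the vertices $a_p$ induce the same subgraph in both
  graphs. Fix an independent set $S$ of this subgraph and sum over its extensions
  by the remaining vertices. For $p=(v,e)$, the set $S$ contains at most one of
  $v$ and $a_p$. If it contains neither, then $p$ contributes a factor $(1+x)^2$
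  in $R_{W_4}(G)$ and $1+x$ in $T(G)$. Otherwise, the factors are $1+x$ and $1$.
  There are $2m$ half-edges, so the identity follows.
\end{proof}

\subsection{Proof of the main result}
To avoid vanishing coefficients, we fix $0<\varepsilon<1$ and use the positive
log-concave sequence $\omega_k=\varepsilon^{|k|}$. For a set $U$ of vertices of
$T(G)$, with induced subgraph $T(G)[U]$, we define the positive sequence
\[
  Z(U)=\ip(T(G)[U]\,;x)\,\omega.
\]
Let $N[z]$ denote the set consisting of $z$ and its neighbours in $T(G)$. For
$p=(v,e)$, we have $N[b_p]=\{v,a_p,b_p\}$ and $N[a_p]=N[b_p]\cup\{a_{p^*}\}$.
Sorting independent sets according to whether they contain $z$ gives
\begin{equation}\label{eq:deletion}
  Z(U)=Z(U\setminus\{z\})+xZ(U\setminus N[z])\qquad(z\in U).
\end{equation}
We call $U$ \emph{admissible} if $a_p\in U$ implies $b_p\in U$ for every $p$.

\begin{THM}\label{thm:induction}
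  If $U$ is admissible, then
  \begin{enumerate}[(a)]
  \item $Z(U)$ is log-concave;
  \item $Z(U\setminus N[b_p])\lesssim Z(U)$ whenever $b_p\in U$.
  \end{enumerate}
\end{THM}

\begin{proof}
  We use induction on $|U|$. If $U$ contains no $b_p$, then it consists of
  vertices of $G$, which are pairwise non-adjacent in $T(G)$. So
  $Z(U)=(1+x)^{|U|}\omega$ is log-concave by Lemma~\ref{lem:rules}(iii).
  Otherwise (a) follows from (b), so we only need to prove (b).

  We first note that every admissible $W$ with $|W|<|U|$ satisfies
  \begin{equation}\label{eq:claim}
    Z(W\setminus\{a_{r^*}\})\lesssim Z(W)
    \qquad\text{for each half-edge $r$ with $a_r\notin W$.}
  \end{equation}
  If $a_{r^*}\notin W$, this is (a) for $W$. If $a_{r^*}\in W$, then
  $W'=W\setminus\{a_{r^*}\}$ is admissible and contains $b_{r^*}$. Moreover,
  $W\setminus N[a_{r^*}]=W'\setminus N[b_{r^*}]$, since $a_r\notin W$.
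  Thus~\eqref{eq:deletion} reads
  \[
    Z(W)=Z(W')+xZ(W'\setminus N[b_{r^*}]).
  \]
  Both summands are ratio-dominant over $Z(W')$, by (a) and (b) for $W'$ and
  Lemma~\ref{lem:rules}. Hence so is their sum, which proves~\eqref{eq:claim}.

  Now let $b_p\in U$, where $p$ is a half-edge at $v$. List the half-edges $r$ at
  $v$ with $b_r\in U$ as $p_0,\dots,p_n$, ending with $p_n=p$. For
  $0\leq t\leq n+1$, put
  \[
    U_t=U\setminus\Big(\{v\}\cup\bigcup_{j=t}^{n}\{a_{p_j},b_{p_j}\}\Big),
    \qquad g^{(t)}=Z(U_t).
  \]
  Then $U_0=U\setminus N[v]$, as $U$ is admissible, while
  $U_n=U\setminus N[b_p]$ and $U_{n+1}=U\setminus\{v\}$.

  Let $t\leq n$. The set $U_t$ is admissible, is smaller than $U$ and omits
  $a_{p_t}$. We pass from $U_t$ to $U_{t+1}$ by restoring $b_{p_t}$ and, if it
  lies in $U$, also $a_{p_t}$. These two vertices are adjacent. The first has no
  neighbour in $U_t$, and the only possible neighbour of the second in $U_t$ is
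  $a_{p_t^*}$. Therefore
  \[
    g^{(t+1)}=(1+x)g^{(t)}+xq^{(t)},\qquad
    q^{(t)}=
    \begin{cases}
      Z(U_t\setminus\{a_{p_t^*}\})&\text{if $a_{p_t}\in U$,}\\
      0&\text{otherwise.}
    \end{cases}
  \]
  Clearly $q^{(t)}\leq g^{(t)}$, and~\eqref{eq:claim} gives
  $q^{(t)}\lesssim g^{(t)}$ whenever $q^{(t)}\neq0$. Also, $h=g^{(0)}$ is
  log-concave by (a) for $U_0$. So Proposition~\ref{prop:key} applies, and
  $g=g^{(n)}$ satisfies $g\lesssim x(g+h)$.

  Finally, $Z(U)=g^{(n+1)}$ if $v\notin U$, and $Z(U)=g^{(n+1)}+xh$
  by~\eqref{eq:deletion} if $v\in U$. In other words,
  \begin{equation}\label{eq:final}
    Z(U)=g+xq^{(n)}+
    \begin{cases}
      xg&\text{if $v\notin U$,}\\
      x(g+h)&\text{if $v\in U$.}
    \end{cases}
  \end{equation}
  Every non-zero summand is ratio-dominant over $g$. Hence $g\lesssim Z(U)$ by
  Lemma~\ref{lem:rules}(ii), and this is (b).
\end{proof}

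\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The full vertex set of $T(G)$ is admissible, so $\ip(T(G)\,;x)\,\omega$ is
  log-concave. By Lemmas~\ref{lem:factor} and~\ref{lem:rules}(iii), so is
  $\ip(R_{W_4}(G)\,;x)\,\omega$. Its $k$th term is
  $\sum_j i_j\varepsilon^{|k-j|}$, where $(i_j)$ is the independence sequence of
  $R_{W_4}(G)$. This term tends to $i_k$ as $\varepsilon\to0$, and so
  $i_k^2\geq i_{k-1}i_{k+1}$ for every $k$.
\end{proof}

\section{Conclusion}

The argument above is complete. We end with two refinements that it yields.

First, the same limit shows that $J=\ip(T(G)\,;x)$ already has log-concave
coefficients, and the spare factor $(1+x)^{2m}$ makes the inequalities strict. To
see this, write $D_k(f)=f_k^2-f_{k-1}f_{k+1}$. If $f$ is log-concave without
internal zeros, then
\[
  D_k((1+x)f)-D_k(f)-D_{k-1}(f)=f_kf_{k-1}-f_{k+1}f_{k-2}\geq0.
\]
Thus, if $D_k(f)>0$, then $D_k((1+x)f)$ and $D_{k+1}((1+x)f)$ are both positive.
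Isolated vertices of $G$ only contribute further factors $1+x$, so we may assume
that there are none. Then $2m$ triangles cover $T(G)$, and $\deg J\leq2m$. As
$D_0(J)$ and $D_{\deg J}(J)$ are positive, we get $i_k^2>i_{k-1}i_{k+1}$ for
$R_{W_4}(G)$ throughout the range $0\leq k\leq\alpha=2m+\deg J$. Consequently
$i_k/\binom{\alpha+2N}{k+N}$ is log-concave in $k$ for large $N$.
By~\cite[Example~2.26]{BrHu}, a form $\sum f_kx^ky^{M-k}$ with non-negative
coefficients is Lorentzian exactly when $f_k/\binom Mk$ is log-concave without
internal zeros. So $(xy)^N\sum i_kx^ky^{\alpha-k}$ is Lorentzian. This recovers
the statement in~\cite{BeHa} that $R_{W_4}(G)$, with all vertices given the same
colour, is \emph{pre-Lorentzian}.

Second, each vertex $b_p$ of $T(G)$ may be given a weight $\lambda\geq1$. For
integer $\lambda$, this is the weighting that appears in the polynomials of Liu
and Tang~\cite{LT}. The increment in Proposition~\ref{prop:key} becomes
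$s=\lambda x(g+q/\lambda)$. As~\eqref{eq:third} is homogeneous in $s$, the proof
applies with $q/\lambda$ in place of $q$. The only other change is an extra
summand $(\lambda-1)xg$ in~\eqref{eq:final}, which is zero or ratio-dominant
over $g$. The weighted independence polynomial of $T(G)$ therefore has
log-concave coefficients as well.

\end{document}
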